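\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}\newcommand{\PP}{\mathbf P}\newcommand{\F}{\mathbf F}
\newcommand{\Ql}{\overline{\mathbf Q}_l}\newcommand{\kb}{\overline k}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The inverse problem for Hecke fields over function fields}
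\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the number fields that occur as Hecke fields of cusp forms on general linear groups over a given global function field. Each one is attained with ramification at a single place and with monodromy group $\SO_n$ or $\SL_n$. Over a hyperelliptic function field of odd characteristic, every totally real field is attained in level one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our main result is the following.

\begin{introthm}\label{A}
Let $F$ be a global function field with field of constants $k$, let $\infty$ be a place of $F$, and let $K\subset\C$ be a number field. The following are equivalent:
\begin{enumerate}
\item $K$ is totally real or CM.
\item For some $n$, there is a cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$, with central character of finite order, whose Hecke field $K_\pi$ equals $K$.
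\item For every $n$ in an infinite arithmetic progression depending only on $k$ and $K$, there is a representation $\pi$ as in (2) which is unramified outside $\infty$, and whose connected monodromy group is $\SO_n$ if $K\subset\mathbf R$ and $\SL_n$ otherwise.
\end{enumerate}
\end{introthm}

Here $K_\pi$ is generated by the coefficients of the characteristic polynomials of the unitarily normalized Satake parameters of $\pi$. The connected monodromy group is the identity component of the Zariski closure of the image of the Galois representation attached to $\pi$ by L.~Lafforgue \cite{Laf}. The implication $(2)\Rightarrow(1)$ is a well-known consequence of Lafforgue's work, and the content of the theorem is $(1)\Rightarrow(3)$. The condition on monodromy in (3) says that $\pi$ is of general type; for example, it is neither automorphically induced nor a tensor product.

The construction behind Theorem \ref{A} uses wild ramification at $\infty$. For certain fields $F$ we can do without it.

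\begin{introthm}\label{B}
Suppose that one of the following holds:
\begin{enumerate}
\item $F$ is the function field of a hyperelliptic curve of genus at least $2$ over a finite field of odd characteristic, and $S=\emptyset$.
\item $F=k(t)$ for a finite field $k$, and $S=\{0,1,\infty\}$.
\end{enumerate}
Let $K\subset\C$ be a totally real number field. Then for some $n$ there is a cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$, with central character of finite order, such that $K_\pi=K$. Its Galois representation is unramified outside $S$, tamely ramified at $S$, and irreducible on every open subgroup.
\end{introthm}

\begin{introcor}\label{C}
Let $F$ be as in Theorem \ref{B}(1). The Hecke fields of the everywhere unramified cuspidal representations of the groups $\GL_n(\A_F)$, with central character of finite order, generate the union of all CM fields. For each $d\ge1$, one of them has degree $d$ and Galois closure with group $S_d$.
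\end{introcor}

\subsection*{Earlier work on Hecke fields}
For elliptic modular forms of level one, Maeda's conjecture \cite{HM} predicts that the Hecke fields are as large as possible and have symmetric Galois groups. See \cite{Ro} for a discussion of general levels. The theorems in this direction mostly concern degrees and local behaviour. Degrees are unbounded as the level grows \cite{Se97}, large powers of a prime in the level force real cyclotomic subfields \cite{Br}, and certain congruences force ramification \cite{FG}. These arguments do not produce a form whose Hecke field is a prescribed non-solvable field.

Over function fields, Hecke fields are the trace fields of $l$-adic local systems. Kontsevich \cite{Ko} computed examples in rank 2, and Lam \cite{Lam} proved finiteness theorems for trace fields of bounded degree in rank 2, on curves of fixed topological type. In the opposite direction, Shimura varieties supply local systems with any totally real or CM coefficient field $K$, but on a curve that depends on $K$. Taking a direct image moves such an example to a fixed affine curve. The result is an induced representation, however, and its trace field may be smaller than $K$.

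\subsection*{The methods of \cite{Ka} and \cite{BT}}
We draw on two existing techniques. Katz \cite{Ka} studies the cohomology of a fixed local system twisted by a large linear family of Artin--Schreier sheaves. He shows that the low moments of the Frobenius traces are Gaussian, and deduces that the monodromy is large. We follow this method in \S\ref{sums}, using the theorem of Guralnick and Tiep on the eighth moment \cite{GT}.

Bogomolov and Tschinkel \cite{BT} discovered that every curve over $\overline\F_p$ is dominated by an \'etale cover of any given hyperelliptic curve. This is what makes level one possible in Theorem \ref{B}. We reproduce their argument, for odd $p$, in Lemma \ref{dominate}.

\subsection*{What is added in this paper}
The problem is to carry a local system from one curve to another without changing its trace field. The field can change in two ways: the construction may introduce new irrationalities, and it may identify distinct Galois conjugates. We therefore treat all the conjugates $V_\tau$ ($\tau:K\to\C$) together.

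For Theorem \ref{A}, we take the Artin--Schreier functions in an eigenspace for an action of $\F_p^\times$. The resulting traces are rational linear combinations of those of $V_\tau$, so they stay in $\tau(K)$. The moment calculation, applied to mixed moments, then shows that different conjugates remain distinct on every finite cover. A comparison of local constants shows that the determinant has finite order.

For Theorem \ref{B}, we use tensor induction along a cover furnished by \cite{BT}. We have little control over this cover, and one of its deck transformations might carry $V_\tau$ to another conjugate. We show that this would define an automorphism of the coefficient field. It can therefore be excluded by first enlarging $K$ to a field without automorphisms.

\subsection*{The relation with the case of number fields}
We prove nothing about Maeda's conjecture itself. Our argument needs Lafforgue's theorem, and the rank $n$ depends on $K$. In Theorem \ref{B} this dependence is unavoidable, since there are only finitely many cusp forms of given rank and level, up to twist. We also leave open the level one problem for general curves, and for exact realization of CM fields.

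\subsection{Outline}
In \S\ref{prep} we collect general facts about local systems. In \S\ref{abvar} we construct the $V_\tau$ on an auxiliary curve. We move them to an affine space in \S\ref{sums}, and to the curves of Theorem \ref{B} in \S\ref{tame}. The results above are deduced in \S\ref{final}.

\subsection{Notation}
Throughout, $k=\F_q$ has characteristic $p$. We fix a prime $l\ne p$ and an isomorphism $\Ql\cong\C$, which we suppress. A local system is a lisse $\Ql$-sheaf. If $V$ is a local system on a $k$-variety $Z$, $k'/k$ is finite, and $x\in Z(k')$, then $t_V(x)$ is the trace of the geometric Frobenius of $k'$ at $x$. These numbers generate the trace field of $V$. We write $Q=\#k'$. We call $V$ pure of weight $w$ if all Frobenius eigenvalues are algebraic, with all conjugates of absolute value $Q^{w/2}$.

For $Z$ smooth and geometrically connected, $G_V$ denotes the Zariski closure of the image of $\pi_1(Z_{\kb})$, and $G_V^\circ$ its identity component. If $V$ is pure, then $G_V^\circ$ is semisimple \cite[1.3.9, 3.4.1]{De80}. It is unchanged by pullback along a dominant morphism. If $\tau:K\to\C$ is an embedding, then $\overline\tau$ is its complex conjugate.

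\section{Some preparatory lemmas}\label{prep}

We first recall the form of the Langlands correspondence that we need \cite[Th\'eor\`emes VI.9, VII.6]{Laf}.

\begin{theorem}\label{laff}
Let $X$ be a smooth connected curve over $k$ with function field $F$. There is a bijection, matching Satake parameters with Frobenius eigenvalues, between:
\begin{itemize}
\item cuspidal automorphic representations of $\GL_n(\A_F)$, unramified on $X$, with central character of finite order; and
\item irreducible local systems $V$ of rank $n$ on $X$ with determinant of finite order.
\end{itemize}
Such a $V$ is pure of weight $0$, and its trace field is a number field. For each $\sigma\in\Aut(\C)$ there is an irreducible local system $V^\sigma$ on $X$ with $t_{V^\sigma}=\sigma\circ t_V$.
\end{theorem}

By the Chebotarev density theorem, the trace field of $V$ is the fixed field of $\{\sigma:V^\sigma\cong V\}$. It is therefore unchanged by shrinking $X$, and it equals the Hecke field of the corresponding automorphic representation.

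\begin{lemma}\label{necessary}
In the situation of Theorem \ref{laff}, the trace field of $V$ is totally real or CM.
\end{lemma}
\begin{proof}
Purity gives $\overline{\sigma(t_V(x))}=\sigma(t_{V^\vee}(x))$ for every $\sigma\in\Aut(\C)$. The number $t_{V^\vee}(x)$ lies in the trace field, being a rational function of the coefficients of the characteristic polynomial of Frobenius on $V$. Thus complex conjugation preserves the trace field and commutes with all its complex embeddings.
\end{proof}

The next lemma lets us compute invariants from traces.

\begin{lemma}\label{means}
Let $V$ be pure of weight $0$ on a smooth, geometrically connected $k$-variety $Z$. The mean of $t_V$ over $Z(k')$ equals the trace of the Frobenius of $k'$ on $V^{G_V}$, up to an error $O(Q^{-1/2})$. If these means converge as $Q\to\infty$, then the limit is $\dim V^{G_V}$.
\end{lemma}
\begin{proof}
The first assertion follows from the trace formula and \cite[3.3.1]{De80}, since invariants and coinvariants of $G_V$ agree. The eigenvalues of Frobenius on $V^{G_V}$ have absolute value 1. There are therefore arbitrarily large $m$ for which their $m$th powers are all arbitrarily close to 1, and the second assertion follows.
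\end{proof}

We will twice need to restrict a local system to a curve. The following is a standard use of Hilbert irreducibility, as in \cite[\S10.6]{SeMW}.

\begin{lemma}\label{curve}
Let $V$ be a local system on a smooth, geometrically connected $k$-variety $Z$ of positive dimension. There are a smooth, geometrically connected curve $C$ over $k$ and a morphism $C\to Z$ such that $\pi_1(C_{\kb})$ and $\pi_1(Z_{\kb})$ have the same image on $V$. If $Z$ is an affine space, we can take $C=\A^1$.
\end{lemma}
\begin{proof}
The image of $\pi_1(Z_{\kb})$ is a compact $l$-adic Lie group, so its Frattini subgroup is open. Let $Z'\to Z_{\kb}$ be the corresponding connected cover. It suffices to make the pullback of $Z'$ to $C_{\kb}$ connected.

After shrinking $Z$, we can find a finite \'etale map from $Z$ to an open subset $U\subset\A^m$. If $Z$ is an affine space, we take the identity. Let $e$ be the degree of $Z'\to U_{\kb}$. Choose a finite extension $k_1/k$ over which $Z'\to Z_{\kb}$ is defined, and let $k_2/k_1$ have degree $e!$.

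The ring $k[t]$ is Hilbertian, and a separable Hilbert subset for $k_2(t)$ contains one for $k(t)$ \cite[Chapters 12, 13]{FJ}. We can therefore find $u\in k[t]^m\cap U(k(t))$ such that the fibre of $Z'$ above $u$ is connected over $k_2(t)$. Over $k_1(t)$ this fibre is the spectrum of a field of degree $e$. Its field of constants is contained in $k_2$ and linearly disjoint from $k_2$ over $k_1$, so equals $k_1$. The fibre is thus connected over $\kb(t)$. Regard $u$ as a morphism $\A^1\to\A^m$, and take $C=Z\times_{\A^m}\A^1$.
\end{proof}

\begin{lemma}\label{radical}
Let $H$ be a product of copies of $\SL_{2r}$, and let $N\subset H$ be the product of the subgroups $\left(\begin{smallmatrix}1_r&*\\0&1_r\end{smallmatrix}\right)$. A connected semisimple subgroup $G\subset H$ containing $N$ equals $H$.
\end{lemma}
\begin{proof}
Let $\mathfrak n\subset\mathfrak g\subset\mathfrak h$ be the Lie algebras. The trace form of the sum of the standard representations is non-degenerate on $\mathfrak g$ and on $\mathfrak h$. Hence $\mathfrak h=\mathfrak g\oplus\mathfrak m$, where $\mathfrak m=\mathfrak g^\perp$ is stable under $\mathfrak g$. Now $\mathfrak m$ is contained in $\mathfrak n^\perp$, the block upper triangular subalgebra, in which $\mathfrak n$ is an ideal. So $[\mathfrak n,\mathfrak m]\subset\mathfrak n\cap\mathfrak m=0$.

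If $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in\mathfrak{sl}_{2r}$ satisfies $ax=xd$ for every $r\times r$ matrix $x$, then $a=d$ is scalar, and so is zero. It follows that $\mathfrak m\subset\mathfrak n$, and therefore $\mathfrak m=0$.
\end{proof}

\section{Monodromy of a degenerating abelian variety}\label{abvar}

Let $K$ be totally real or CM. Put $r=1$ in the first case and $r=2$ in the second, and let $\Phi$ be a set of representatives for $\Hom(K,\C)$ modulo complex conjugation. In this section we construct local systems with coefficients in $K$ on an auxiliary curve. They come from the familiar Hilbert and unitary families of abelian varieties. Since $p$ may be badly ramified in $K$, we avoid integral models and compute the monodromy at a totally degenerate fibre.

\begin{prop}\label{seed}
There exist a smooth, geometrically connected curve $C_0$ over $k$ and local systems $V_\tau$ on $C_0$, indexed by $\tau\in\Hom(K,\C)$, of rank $2r$ and pure of weight $1$, with the following properties:
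\begin{enumerate}
\item For each $x\in C_0(k')$ there is $a_x\in K$ such that $t_{V_\tau}(x)=\tau(a_x)$ for all $\tau$.
\item If $V=\bigoplus_{\tau\in\Phi}V_\tau$, then $G_V^\circ=\prod_{\tau\in\Phi}\SL(V_\tau)$.
\item $V_{\overline\tau}\cong V_\tau^\vee(-1)$, and $(\det V_\tau)(r)$ has finite order. If $K$ is totally real, then $\det V_\tau\cong\Ql(-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M=\mathcal O_K^r$. Choose a $\Q$-basis $h_1,\dots,h_s$ of the space of hermitian forms on $K^r$, consisting of totally positive definite forms which are integral on $M$. Then $b_i=\Tr_{K/\Q}h_i$ is a positive definite symmetric form $M\times M\to\Z$, satisfying $b_i(ax,y)=b_i(x,\overline ay)$ for $a\in\mathcal O_K$.

Let $L=k(u_1,\dots,u_s)(\!(t)\!)$, and define
\[ B:M\times M\to L^\times,\qquad B(x,y)=\prod_{i=1}^s(u_it)^{b_i(x,y)}. \]
This pairing is symmetric and has positive definite valuation. It embeds $M$ in the torus $T=\Hom(M,\mathbf G_m)$, and Mumford's construction \cite{Mu}, \cite[Ch.~III]{FC} makes $A=T/M$ a principally polarized abelian variety over $L$. Let $\mathcal O_K$ act on $T$ by $(a\phi)(y)=\phi(\overline ay)$. The embedding of $M$ is equivariant, so $\mathcal O_K$ acts on $A$. There is an exact sequence
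\begin{equation}\label{tate}
0\to\Hom(M,\Z_l(1))\to T_lA\to M\otimes\Z_l\to0.
\end{equation}
An element $\gamma$ of the absolute Galois group of $L\kb$ acts by $1+\sum_ic_i(\gamma)b_i$, where $c_i$ is the Kummer character of $u_it$. Inspection of leading coefficients shows that the $u_it$ are independent modulo $l$th powers in $L\kb$. Thus $(c_1,\dots,c_s)$ has image $\Z_l(1)^s$.

The variety $A$, with its $\mathcal O_K$-action, is defined over a finitely generated subextension of $L/k$. It spreads out to an abelian scheme over a smooth $k$-variety $Z$, which is geometrically connected because $k$ is algebraically closed in $L$. Let $V_\tau$ be the $\tau$-eigenspace of $K$ in the local system $T_lA\otimes\Ql(-1)$ on $Z$. It has rank $2r$, by (\ref{tate}), and is pure of weight 1. By Lemma \ref{curve}, it is enough to verify (1)--(3) on $Z$.

Frobenius at $x$ acts through an endomorphism $\phi$ of the fibre which commutes with $K$. Let $a_x\in K\otimes\Q_l$ be its trace over $K\otimes\Q_l$. For every $a\in K$, the number $\Tr(aa_x)$ is the trace of $a\phi$ on the rational Tate module, so is rational. Therefore $a_x\in K$, proving (1).

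The map $h\mapsto(\tau(h))_{\tau\in\Phi}$ identifies the complexification of the space of hermitian matrices over $K$ with $\prod_{\tau\in\Phi}M_r(\C)$. The Kummer calculation therefore shows that $G_V^\circ$ contains the group $N$ of Lemma \ref{radical}. Since $G_V^\circ$ is semisimple, that lemma gives (2).

By (1) and purity, $V_{\overline\tau}$ and $V_\tau^\vee(-1)$ have the same traces. One of them is irreducible, by (2), so they are isomorphic. A power of $(\det V_\tau)(r)$ is geometrically trivial, so is a character of the absolute Galois group of $k$. By (\ref{tate}) it is trivial on the absolute Galois group of $L$, which surjects onto that of $k$. This power is therefore trivial. Finally, if $K$ is totally real, then $V_\tau^\vee(-1)\cong V_\tau\cong V_\tau^\vee\otimes\det V_\tau$. An isomorphism between the outer terms commutes with $\SL(V_\tau)$, so is scalar, and $\det V_\tau\cong\Ql(-1)$.
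\end{proof}

For Theorem \ref{B} we need a complete curve, but we are free to enlarge the field of constants.

\begin{prop}\label{complete}
Suppose that $K$ is totally real of degree $g\ge2$. There exist a smooth, projective, geometrically connected curve $C_0$ over a finite extension of $k$, and rank $2$ local systems $V_\tau$ on $C_0$, satisfying (1) and (2) of Proposition \ref{seed}.
\end{prop}
\begin{proof}
We keep the notation of the previous proof, so that $\dim A=s=g$. Fix $m\ge3$ prime to $p$. Let $\mathcal A$ be the moduli scheme over $\kb$ of principally polarized abelian varieties of dimension $g$ with full level $m$ structure, and let $\mathcal A^*$ be its minimal compactification \cite[Ch.~V, \S2]{FC}. Over a finite extension of $L\kb$, the variety $A$ defines a point of $\mathcal A$. Let $Z_0$ be the closure of its image in $\mathcal A^*$.

Choose a finite extension $E$ of $\kb(Z_0)$ over which the $\mathcal O_K$-action is defined. Let $Z^*$ be the normalization of $Z_0$ in $E$, and let $Z^\circ\subset Z^*$ be the preimage of $\mathcal A$. Since $Z^\circ$ is normal, the action extends to the abelian scheme over $Z^\circ$ \cite[Ch.~I, 2.7]{FC}. The resulting local systems $V_\tau$ satisfy (2), by the proof of Proposition \ref{seed}.

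The set $Z^*-Z^\circ$ is finite. Indeed, any of its closed points is the centre of a discrete valuation of $E$ at which $A$ has semistable reduction with non-zero toric part. The field $K$ acts on the rational character group of this torus, so the torus has dimension $g$. The point therefore lies above one of the finitely many zero-dimensional cusps of $\mathcal A^*$.

Also, $\dim Z^*\ge2$. The dimension is positive because $A$ has bad reduction. If it were 1, the $t$-adic valuation would define a point of the curve $Z^*$ over $\kb$. An open subgroup of the absolute Galois group of $L\kb$ would then act on $T_lA$ through the inertia group at that point, whose image is an $l$-adic Lie group of dimension at most 1. But we have seen that this action has an image of dimension $g$.

Let $Z'\to Z^\circ$ be the connected \'etale cover defined by the Frattini quotient of the monodromy of $\bigoplus V_\tau$. It is irreducible, being normal. Embed $Z^*$ in projective space. A general linear section of dimension 1 lies in $Z^\circ$, and has irreducible preimage in $Z'$ by \cite[Th\'eor\`eme 6.3]{Jo}. Its normalization $C_0$ then satisfies (2). All the data descend to a finite field, over which (1) holds by the same argument as before.
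\end{proof}

\section{Monodromy of a family of exponential sums}\label{sums}

We continue to assume that $K$ is totally real or CM. The purpose of this section is to replace the curve of Proposition \ref{seed} by an affine space.

\begin{theorem}\label{transform}
For each $n$ in some infinite arithmetic progression, there exist an affine space $P$ over $k$ and local systems $W_\tau$ on $P$, indexed by $\tau\in\Hom(K,\C)$, of rank $n$ and pure of weight $0$, with the following properties:
\begin{enumerate}
\item For each $g\in P(k')$ there is $b_g\in K$ such that $t_{W_\tau}(g)=\tau(b_g)$ for all $\tau$.
\item $\det W_\tau$ has finite order. The Zariski closures of the geometric and arithmetic monodromy of $W_\tau$ have the same identity component. It is $\SO_n$ if $K$ is totally real, and $\SL_n$ if $K$ is CM.
\item If $W=\bigoplus_\tau W_\tau$, then the $W_\tau$ are pairwise non-isomorphic as representations of $G_W^\circ$.
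\end{enumerate}
\end{theorem}

The proof takes up the rest of \S\ref{sums}. We construct the $W_\tau$, then compute their moments and determinants, and finally read off the monodromy.

\subsection{The construction}
Take $C_0$ and $V_\tau$ as in Proposition \ref{seed}, and let $\overline C_0$ be the smooth completion of $C_0$. Choose a rational function $h$ on $\overline C_0$ having a simple zero. Shrink $C_0$ so that $h$ is a unit, and let $C\to C_0$ be the cover $y^{p-1}=h$. It is a geometrically connected torsor under $\mu=\F_p^\times$. We pull the $V_\tau$ back to the affine curve $C$, where they still have the properties listed in Proposition \ref{seed}. Let $\overline C$ be the smooth completion of $C$.

Choose an effective divisor $D$, supported on $\overline C_0-C_0$, of degree at least $2g(\overline C_0)+7$. Let $P$ be the affine space associated to $H^0(\overline C_0,\mathcal O(D))$. By Riemann--Roch, evaluation at any eight distinct points of $C_0(k')$ is a surjection $P(k')\to(k')^8$.

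Next choose $g_0\in\mathcal O(C_0)$ with a pole of order $N_z$ at each closed point $z$ of $\overline C_0-C_0$. Any sufficiently large integers $N_z$ can occur, and we take them larger than the coefficients of $D$. For $g\in P$, put
\[ f_g=y\,(g_0+g). \]
Then $f_g(ax)=af_g(x)$ for $a\in\mu$. At a point $x\in\overline C$ above $z$, with ramification index $e_x$, the function $f_g$ has a pole of order $m_x=e_xN_z-\ord_xy$. This order is independent of $g$.

As $e_x$ divides $p-1$, we can choose the $N_z$ so that all $m_x$ are prime to $p$. We also require each $m_x$ to exceed the slopes of all the $V_\tau$ at $x$, and to be large enough for (\ref{stable}) below to hold.

Fix a non-trivial character $\psi$ of $\F_p$. Let $\mathcal L$ be the Artin--Schreier sheaf on $C\times P$ attached to $\psi$ and to the function $(x,g)\mapsto f_g(x)$. Define
\[ W_\tau=R^1\mathrm{pr}_{2,!}(V_\tau\otimes\mathcal L)(1). \]
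On every geometric fibre, $V_\tau\otimes\mathcal L$ has all its slopes at the boundary point $x$ equal to $m_x>0$. Its compactly supported cohomology is therefore concentrated in degree 1, and agrees with the cohomology of its direct image to $\overline C$. The Swan conductors are constant, so $W_\tau$ is lisse by Deligne's semicontinuity theorem \cite{La81}. It is pure of weight 0 by \cite[3.2.3]{De80}.

The Grothendieck--Ogg--Shafarevich formula gives its rank as
\[ n=2r\Bigl(2g(\overline C)-2+\sum_{x\in(\overline C-C)(\kb)}(m_x+1)\Bigr). \]
Increasing one $N_z$ by multiples of $p$, we obtain an infinite arithmetic progression of values of $n$. We can assume that they all exceed 8.

Write $\psi'=\psi\circ\Tr_{k'/\F_p}$. Since $t_{V_\tau}$ is $\mu$-invariant, the trace formula reads
\begin{equation}\label{trace}
t_{W_\tau}(g)=-\frac1Q\sum_{x\in C(k')/\mu}\tau(a_x)\,\xi_x(g),\qquad \xi_x(g)=\sum_{a\in\mu}\psi'(af_g(x)).
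\end{equation}
The number $\xi_x(g)$ equals $p-1$ if $\Tr_{k'/\F_p}f_g(x)=0$, and $-1$ otherwise. In particular it is rational, which proves Theorem \ref{transform}(1).

\subsection{Moments and determinants}

\begin{prop}\label{moments}
Let $m\le8$ and let $\tau_1,\dots,\tau_m\in\Hom(K,\C)$. As $Q\to\infty$, the mean of $\prod_it_{W_{\tau_i}}$ over $P(k')$ tends to the number of partitions of $\{1,\dots,m\}$ into pairs $\{i,j\}$ with $\tau_j=\overline\tau_i$.
\end{prop}
\begin{proof}
Regard $g$ as uniformly distributed in $P(k')$. Distinct $\mu$-orbits in $C(k')$ have distinct images in $C_0(k')$, and $y$ is a unit on $C$. Our choice of $D$ therefore makes any eight of the random variables $\xi_x$ independent. Each is bounded by $p$, with mean 0 and variance $p-1$.

Expand the product using (\ref{trace}). Sort the tuples $(x_1,\dots,x_m)$ of orbits according to the partition of $\{1,\dots,m\}$ that records which $x_i$ coincide. A partition having a singleton contributes 0 to the mean. There are $O(Q)$ orbits and $|\tau(a_x)|\le2rQ^{1/2}$, so a partition with $b$ blocks contributes $O(Q^{b-m/2})$. Only partitions into pairs survive in the limit.

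For such a partition, we may drop the requirement that different pairs use different orbits, at a cost of $O(Q^{-1})$. Its contribution then becomes the product, over its pairs $\{i,j\}$, of
\[ \frac{p-1}{Q^2}\sum_{x\in C(k')/\mu}\tau_i(a_x)\tau_j(a_x)=\frac1{Q^2}\sum_{x\in C(k')}t_{V_{\tau_i}}(x)\,\overline{t_{V_{\overline\tau_j}}(x)}. \]
The $V_\tau$ are geometrically irreducible and pairwise geometrically non-isomorphic. This follows from Proposition \ref{seed}, using in the CM case that the standard representation of $\SL_4$ is not self-dual. Lemma \ref{means}, applied to $\Hom(V_{\overline\tau_j},V_{\tau_i})$, shows that the displayed quantity tends to 1 if $\tau_i=\overline\tau_j$, and to 0 otherwise.
\end{proof}

\begin{lemma}\label{determinant}
The determinant of $W_\tau$ has finite order. If $K$ is totally real, then $W_\tau$ carries a perfect symmetric pairing with values in $\Ql$.
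\end{lemma}
\begin{proof}
Let $\epsilon$ be the automorphism of $C$ given by $-1\in\mu$; it is the identity if $p=2$. We have canonical isomorphisms $\epsilon^*V_\tau\cong V_\tau$ and $\epsilon^*\mathcal L\cong\mathcal L^\vee$.

If $K$ is totally real, then $V_\tau$ has a perfect alternating pairing with values in $\Ql(-1)$. By Poincar\'e duality, $(v,w)\mapsto v\cup\epsilon^*w$ is a perfect pairing $W_\tau\times W_\tau\to\Ql$. Interchanging $v$ and $w$ introduces one sign from the cup product in degree 1 and another from the pairing on $V_\tau$. The pairing is therefore symmetric, and $\det W_\tau$ has order at most 2.

Now suppose that $K$ is CM. A power of $\det W_\tau$ is geometrically constant \cite[1.3.4]{De80}. It is therefore enough to show that the determinant of Frobenius at $0\in P(k)$ is a root of unity. For a local system $\mathcal F$ on $C$, put
\[ \delta(\mathcal F)=\det(-\Frob_k\mid H^1_c(C_{\kb},\mathcal F)). \]
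Write $\mathcal L_0$ for the fibre of $\mathcal L$ at $g=0$, and fix a non-zero rational differential on $\overline C$. Laumon's product formula \cite[3.2.1.1]{La87} expresses both $\delta(V_\tau\otimes\mathcal L_0)$ and $\delta(\mathcal L_0)$ as a power of $q$ times a product of local constants. At every place $x$ of $\overline C$ we have
\begin{equation}\label{stable}
\varepsilon_x(V_\tau\otimes\mathcal L_0)=\varepsilon_x(\mathcal L_0)^{2r}\cdot(\det V_\tau)(c_x)
\end{equation}
for some element $c_x$ of the multiplicative group of the completion, which is a unit for almost all $x$. For $x\in C$, this is the formula for unramified twists. At the boundary, it is Deligne's formula for sufficiently ramified twists \cite[Lemme 4.16]{De73}, valid once $m_x$ exceeds a bound depending only on $V_\tau$.

Let $\Lambda\subset\C^\times$ be the group generated by $q^{1/2}$ and the roots of unity. By Proposition \ref{seed}(3), each $(\det V_\tau)(c_x)$ lies in $\Lambda$. So does $\delta(\mathcal L_0)$, since $\epsilon$ makes $H^1_c(C_{\kb},\mathcal L_0)$ self-dual up to a Tate twist. Hence the determinant of Frobenius on the fibre of $W_\tau$ at 0 lies in $\Lambda$. It has absolute value 1, so it is a root of unity.
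\end{proof}

\subsection{The monodromy groups}
For a reductive subgroup $G\subset\GL(U)$, let $M_8(G)$ be the dimension of the $G$-invariants in $(U\otimes U^\vee)^{\otimes4}$. We use the following consequence of \cite[Theorem 1.4]{GT}, whose proof relies on the classification of finite simple groups.

\begin{theorem}\label{eight}
Let $n>8$, let $H$ be $\GL_n(\C)$ or $\mathrm O_n(\C)$, and let $G\subset H$ be a Zariski closed subgroup with reductive identity component. If $M_8(G)=M_8(H)$, then $G$ contains the commutator subgroup of $H$.
\end{theorem}

\begin{proof}[End of the proof of Theorem \ref{transform}]
By purity and (\ref{trace}), $W_\tau^\vee$ and $W_{\overline\tau}$ have the same traces. Proposition \ref{moments} and Lemma \ref{means} therefore compute $M_8(G_{W_\tau})$.

If $K$ is totally real, it equals $7\cdot5\cdot3=M_8(\mathrm O_n)$. If $K$ is CM, it equals $4!=M_8(\GL_n)$. Theorem \ref{eight} shows that $G_{W_\tau}$ contains $\SO_n$ or $\SL_n$, respectively. By Lemma \ref{determinant}, this group has finite index in the Zariski closure of the arithmetic monodromy. This proves (2).

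For (3), suppose that $\tau\ne\tau'$ but that $W_\tau\cong W_{\tau'}$ as representations of $G_W^\circ$. We cannot have $\tau'=\overline\tau$, as the standard representation of $\SL_n$ is not self-dual. By Schur's lemma, $W_\tau$ and $W_{\tau'}$ differ by a character of $G_W$, so $\End W_\tau\cong\End W_{\tau'}$ as representations of $G_W$. These representations are self-dual and reducible. The invariants in $\End W_\tau\otimes\End W_{\tau'}$ therefore have dimension at least 2. However, Proposition \ref{moments}, applied to $(\tau,\overline\tau,\tau',\overline{\tau'})$, shows that this dimension is 1.
\end{proof}

\section{Tensor induction along a tame cover}\label{tame}

In this section, $F$ and $S$ are as in Theorem \ref{B}, and $X$ is the complement of $S$ in the smooth projective model of $F$. We will move the local systems of Proposition \ref{complete} first to a cover of $X$, and then to $X$ itself. The cover is provided by the following known result.

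\begin{lemma}\label{dominate}
For every smooth, projective, connected curve $C$ over $\kb$, there exist a connected finite \'etale cover $Y\to X_{\kb}$, tamely ramified along $S$, and a non-constant morphism $Y\to C$.
\end{lemma}
\begin{proof}
There is a tamely ramified map $\phi:C\to\PP^1$. For $p$ odd we can take all its ramification indices to be at most 2 \cite[Proposition 8.1]{Fu}; for $p=2$ see \cite{SY}. Let $B$ be its branch locus.

In case (2) of Theorem \ref{B}, choose $k'$ with $B\subset\PP^1(k')$. Then $\phi^{Q-1}$ is tame and \'etale above $X$, and we take $Y$ to be the preimage of $X$ in $C$.

In case (1) we follow \cite{BT}. Let $\lambda:E\to\PP^1$ be the double cover branched at four of the branch points of the hyperelliptic map. Let $X_1$ be the normalization of $X_{\kb}\times_{\PP^1}E$. By Abhyankar's lemma, $X_1$ is \'etale over $X_{\kb}$. The double cover $X_1\to E$ is ramified over any point $e\in E$ lying above a fifth branch point. Take $e$ as the origin of $E$.

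Choose a finite field $k'$ over which $(E,e)$ is defined and such that $\lambda^{-1}(B)\subset E(k')$. Let $X_2\to E$ be the pullback of $X_1\to E$ along the \'etale isogeny $1-\Frob_{k'}$, whose kernel is $E(k')$. Then $X_2$ is \'etale over $X_1$. Moreover, the composite $X_2\to E\xrightarrow{\lambda}\PP^1$ has even ramification index at every point above $B$. By Abhyankar's lemma again, the normalization of $X_2\times_{\PP^1}C$ is \'etale over $X_2$. We take $Y$ to be one of its components.
\end{proof}

\begin{lemma}\label{rigid}
Every totally real number field $K$ has a totally real cubic extension $K'$ with $\Aut(K')=1$.
\end{lemma}
\begin{proof}
Choose a rational prime $\varpi$ which splits completely in $K$, and a place $v\mid\varpi$. By weak approximation and Krasner's lemma, there is a cubic extension $K'/K$ which is:
\begin{itemize}
\item split at the infinite places;
\item unramified at $v$, with residue degrees 1 and 2;
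\item inert at the other places above $\varpi$, and at one auxiliary place (ensuring that $K'$ is a field).
\end{itemize}
Then $K'$ has exactly one place with completion $\Q_\varpi$. Any automorphism of $K'$ fixes this place and acts continuously on the completion, so is trivial.
\end{proof}

\begin{theorem}\label{induce}
Let $K\subset\C$ be totally real. There is a local system $W$ on $X$, tamely ramified along $S$, with determinant of finite order and trace field $K$, which is irreducible on every open subgroup of $\pi_1(X)$.
\end{theorem}
\begin{proof}
Choose $K'$ as in Lemma \ref{rigid}, and put $\Sigma=\Hom(K',\C)$. Apply Proposition \ref{complete} to $K'$, and Lemma \ref{dominate} to the resulting curve $C_0$. After descending to a finite field and taking a Galois closure, we obtain a tame Galois cover $Y\to X$ and a non-constant $k$-morphism $Y\to C_0$. The curve $Y$ need not be geometrically connected over $k$.

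Let $\Gamma$ be the tame fundamental group of $X$, and let $\Gamma'$ be the open normal subgroup corresponding to $Y$. Since $C_0$ is complete, the morphism $Y\to C_0$ extends to the completion of $Y$. The trace zero endomorphisms of $V_\tau$ therefore define representations
\[ R_\tau:\Gamma'\to\SO_3(\Ql)\qquad(\tau\in\Sigma). \]
Every open subgroup of $\Gamma'$ has Zariski dense image in $\prod_{\tau\in\Sigma}\SO_3$.

By a Frobenius element of $\Gamma$ we will mean any conjugate of a positive power of the Frobenius at a closed point of $X$. These elements are dense. For each Frobenius element $h\in\Gamma'$, there is $\alpha_h\in K'$ such that
\begin{equation}\label{alpha}
\tr R_\tau(h)=\tau(\alpha_h)\quad\text{for all }\tau\in\Sigma.
\end{equation}
The $\alpha_h$ with $h$ in any given open subgroup generate $K'$. Otherwise two of the $R_\tau$ would have the same character on that subgroup.

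Say that two representations of open subgroups of $\Gamma$ are \emph{equivalent} if they become isomorphic on some smaller open subgroup. For $\gamma\in\Gamma$, put $R_\tau^\gamma(h)=R_\tau(\gamma h\gamma^{-1})$. We claim that
\begin{equation}\label{claim}
R_\tau^\gamma\sim R_{\tau'}\quad\Longrightarrow\quad\tau=\tau',\text{ and }R_\nu^\gamma\sim R_\nu\text{ for all }\nu\in\Sigma.
\end{equation}
Indeed, the hypothesis gives $\tau(\alpha_{\gamma h\gamma^{-1}})=\tau'(\alpha_h)$ for all Frobenius elements $h$ in an open subgroup. It follows that $\tau(K')=\tau'(K')$, and hence $\tau=\tau'$, since $K'$ has no automorphisms. Then $\alpha_{\gamma h\gamma^{-1}}=\alpha_h$ for these $h$, and (\ref{alpha}) gives the second assertion.

By (\ref{claim}), the equivalence classes of the $R_\tau$ have a common stabilizer $\Gamma_0\supset\Gamma'$. If $\gamma\in\Gamma_0$, there is a unique element $g_\gamma\in\SO_3(\Ql)$ such that
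\[ R_\tau(\gamma h\gamma^{-1})=g_\gamma R_\tau(h)g_\gamma^{-1} \]
for all $h$ in some open subgroup. Here we use Zariski density, and the facts that $\SO_3$ has trivial centre and no outer automorphisms. By uniqueness, $\gamma\mapsto g_\gamma$ is a homomorphism extending $R_\tau$. It is continuous because $\Gamma'$ is open, and we denote it again by $R_\tau$.

We next check that (\ref{alpha}) extends to $\Gamma_0$. Apply Theorem \ref{laff} to $R_\tau$ on the cover of $X$ defined by $\Gamma_0$. For $\sigma\in\Aut(\C)$, the local systems $R_\tau^\sigma$ and $R_{\sigma\tau}$ have isomorphic irreducible pullbacks to $Y$. They therefore differ by a character $\eta$. Both are self-dual with trivial determinant, so $\eta^2=\eta^3=1$. Thus $R_\tau^\sigma\cong R_{\sigma\tau}$ on $\Gamma_0$, as required.

Let $\Sigma_0\subset\Sigma$ be the set of embeddings which extend the inclusion $K\subset\C$. Put $U=\bigotimes_{\tau\in\Sigma_0}R_\tau$, a representation of $\Gamma_0$. Its Frobenius traces are norms from $K'$ to $K$. Let $W$ be the tensor induction of $U$ from $\Gamma_0$ to $\Gamma$. It is orthogonal, so its determinant has finite order. If $h\in\Gamma$, then $\tr W(h)$ is a product, over the cycles of $h$ on $\Gamma_0\backslash\Gamma$, of traces of $U$ at conjugates of powers of $h$. The trace field of $W$ is therefore contained in $K$.

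Choose representatives $\gamma_1,\dots,\gamma_m$ for $\Gamma_0\backslash\Gamma$. Then
\begin{equation}\label{restrict}
W|_{\Gamma'}\cong\bigotimes_{i=1}^m\bigotimes_{\tau\in\Sigma_0}R_\tau^{\gamma_i}.
\end{equation}
By (\ref{claim}), the representations $R_\tau^{\gamma_i}$, for $1\le i\le m$ and $\tau\in\Sigma$, are pairwise inequivalent. Goursat's lemma shows that every open subgroup of $\Gamma'$ has Zariski dense image in the corresponding product of $m\,\#\Sigma$ copies of $\SO_3$. In particular, $W$ is irreducible on every open subgroup.

Finally, let $\sigma\in\Aut(\C)$. The restriction of $W^\sigma$ to $Y$ is given by (\ref{restrict}), with $\sigma\Sigma_0$ in place of $\Sigma_0$. If $W^\sigma\cong W$, the same copies of $\SO_3$ must act non-trivially on both. Hence $\sigma\Sigma_0=\Sigma_0$, which says that $\sigma$ fixes $K$ pointwise. The trace field of $W$ is therefore equal to $K$.
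\end{proof}

\section{Putting the pieces together}\label{final}

It remains to restrict the local systems of \S\ref{sums} to the given curve, and to pass to automorphic representations.

\begin{proof}[Proof of Theorem \ref{A}]
The implication $(3)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(1)$ is Lemma \ref{necessary}. Suppose that (1) holds, and take $n$, $P$ and $W_\tau$ as in Theorem \ref{transform}. By Lemma \ref{curve}, there is a morphism $\A^1\to P$ which preserves the geometric monodromy of $\bigoplus_\tau W_\tau$.

Let $X$ be the complement of $\infty$ in the smooth projective model of $F$, and choose a non-constant morphism $X\to\A^1$. Let $W'_\tau$ be the pullback of $W_\tau$ to $X$. The image of $\pi_1(X_{\kb})$ is open in $\pi_1(\A^1_{\kb})$, so the $W'_\tau$ retain properties (1)--(3) of Theorem \ref{transform}. In particular, they are irreducible and pairwise non-isomorphic, with determinants of finite order. Moreover $(W'_\tau)^\sigma\cong W'_{\sigma\tau}$ for every $\sigma\in\Aut(\C)$.

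Let $\tau$ be the inclusion $K\subset\C$. The stabilizer of $W'_\tau$ in $\Aut(\C)$ is $\Aut(\C/K)$, so its trace field is $K$. The automorphic representation attached to $W'_\tau$ by Theorem \ref{laff} satisfies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{C}]
Theorem \ref{B} follows from Theorems \ref{induce} and \ref{laff}. For the corollary, note that $\Q(i)$ is the Hecke field of the unramified character $a\mapsto i^{\deg a}$ of $\GL_1(\A_F)$. Any CM field has the form $K^+(\sqrt{-\alpha})$, with $K^+$ totally real and $\alpha\in K^+$ totally positive. It is thus contained in the compositum of $\Q(i)$ and the totally real field $K^+(\sqrt\alpha)$. Together with Lemma \ref{necessary}, this proves the first assertion.

For the second, we apply Theorem \ref{B} to a totally real field of degree $d$ with Galois group $S_d$. Such a field exists, as one sees by prescribing the factorization of a polynomial over $\mathbf R$ and modulo three primes.
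\end{proof}

\end{document}
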